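\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vL}{\varLambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{(#1\,|\,#2)}
\newcommand{\ov}[2]{[#1\,|\,#2]}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mixed spectrum via weak limits]
{Mixed spectrum of an inflation rule via weak limits:\\[2mm]
A short proof for the twisted silver mean chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Baake and G\"ahler showed that the twisted silver mean chain has
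  pure point spectrum on the functions that are even under its bar
  swap symmetry, and purely singular continuous spectrum on the odd
  ones. We derive the whole theorem from two identities between short
  words. They imply that a geometric sequence of translations tends to
  the identity on the even functions, exponentially fast on a dense
  set, and tends weakly to a scalar $c$ with $-1<c<0$ on the odd
  functions. Apart from basic analysis and spectral theory, the only
  input is unique ergodicity.
\end{abstract}

\maketitle

\section{Introduction}

For primitive substitutions of constant length, there are effective
methods to decide which spectral types occur; see \cite{Q,BeS} and
references therein. Much less is available for inflation rules with
tiles of different lengths. Pure point spectrum can be tested by
balanced pairs or overlaps \cite{Liv,Sol,SS}. When a continuous
component is present, however, these tests do not reveal its nature.

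An early example in which this question was settled is the twisted
silver mean chain of Baake and G\"ahler \cite[Sec.~5]{BG}. Its tiles
come in barred and unbarred versions, and exchanging them is a
symmetry. The main theorem of \cite{BG} says that the dynamical
spectrum is pure point in the even sector of this symmetry, and purely
singular continuous in the odd one. The proof there has three stages.
First, the system is compared with the silver mean model set by means
of collared tiles, maximal equicontinuous factors and return modules,
which shows that the spectrum is mixed. Next, the purity law for
cocycles over irrational rotations \cite{Hel,Q} is carried over to the
tiling flow by a conjugacy theorem of Clark and Sadun \cite{CS}.
Finally, the frequencies of all triples of tiles are computed, and
used to show that one particular correlation function does not decay.

Later work has produced general criteria for singularity in terms of
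Lyapunov exponents \cite{BGM,BS}; see \cite{Survey} for a recent
review. To apply them, one has to estimate the top exponent of a
matrix cocycle, and to locate the point spectrum by other means.
Further examples of a similar kind appear in \cite[Sec.~7]{Rauzy} and
\cite{GLS}.

Here, we replace the three stages by a single argument. Along a
sequence $z_n\to\infty$, the translation operators converge weakly to
a scalar $c$ on the \emph{entire} odd sector. Then, $|c|<1$ excludes
eigenfunctions, while $c\ne 0$ excludes absolutely continuous
spectrum. The same estimate shows that the even sector is pure point.
No factor system, model set, purity law or recognisability theorem
enters. Nor do we have to compute a frequency, because $c$ turns out
to be an average of three numbers that all lie in $(-1,0)$.

Several ingredients are borrowed. The distances $z_n$, and the idea of
counting matching against anti-matching tiles, come from
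\cite[Sec.~5.3]{BG}. Our bookkeeping is a signed version of the
balanced pairs of Livshits \cite{Liv}; compare \cite{SS,Mar}. The step
from fast recurrence to pure point spectrum is the one behind
Solomyak's overlap criterion \cite{Sol}. Correlations at inflated
distances were already used by Dekking and Keane \cite{DK}, and weak
limits of Koopman operators are a classic tool for proving
singularity \cite{Ste,JPRR}. Our contribution is to reduce the count
to two identities, and to observe that it applies to all functions at
once, which makes the first two stages unnecessary.

Section~\ref{sec:prelim} fixes the notation and proves a criterion for
pure point spectrum. Section~\ref{sec:Fibo} illustrates it with the
Fibonacci chain, and thereby recovers the other spectral theorem of
\cite{BG}. The main result, Theorem~\ref{thm:main}, is proved in
Section~\ref{sec:tsm}, which does not depend on
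Section~\ref{sec:Fibo}.

\section{Preliminaries}\label{sec:prelim}

Let $\sigma$ be a primitive inflation rule on finitely many labelled
intervals, with multiplier $\lambda>1$; see \cite{TAO} for background.
We identify a word $p$ with the corresponding patch of tiles, and
write $|p|$ for its \emph{geometric} length. The \emph{hull} $\Omega$
consists of the tilings of $\RR$ whose finite patches all occur in
iterated inflations of a tile. It is compact in the local topology.
Stretching about the origin and dissecting defines a map
$\sigma\colon\Omega\to\Omega$ with
$\sigma(\omega-t)=\sigma(\omega)-\lambda t$.

We use the standard fact that, by primitivity, $\Omega$ carries
exactly one translation invariant probability measure $\mu$; see
\cite{Q,Sol}. Orbit averages of continuous functions therefore
converge uniformly. In other words, for $g\in C(\Omega)$ and
$\delta>0$, there is a constant $C$ such that
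\begin{equation}\label{eq:erg}
   \Bigl| \int_I g(\omega-t)\dd t \,-\, |I|\int_\Omega g\dd\mu \Bigr|
   \,\le\, \delta\,|I|+C
\end{equation}
for all $\omega\in\Omega$ and all bounded intervals $I$. In
particular, every word occurs with a density that does not depend on
$\omega$. Densities and averages always refer to $[0,L]$ with
$L\to\infty$.

Call $f\in C(\Omega)$ \emph{local}, with radius $R$, if $f(\omega)$
only depends on the tiles of $\omega$ that meet $[-R,R]$, including
their positions. Examples are the sums
$\sum_{x\in\vL_\alpha(\omega)}\varphi(x)$ with
$\varphi\in C_{\mathsf c}(\RR)$, where $\vL_\alpha(\omega)$ is the set
of left endpoints of the tiles of type $\alpha$. These sums separate
the points of $\Omega$. By the Stone--Weierstrass theorem, the local
functions are thus dense in $C(\Omega)$, and hence in
$L^2(\Omega,\mu)$.

The operators $(U_tf)(\omega)=f(\omega-t)$ form a strongly continuous
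unitary group on $L^2(\Omega,\mu)$. The \emph{spectral measure}
$\rho_f$ of $f$ is defined by
\[
   \langle f,U_tf\rangle \,=\, \int_\Omega \overline{f}\;U_tf\dd\mu
   \,=\, \int_\RR \ee^{2\pi\ii kt}\dd\rho_f(k).
\]
Every closed invariant subspace is the orthogonal sum of three closed
subspaces, which consist of its elements with pure point, singular
continuous and absolutely continuous spectral measure, respectively.
The first of them is spanned by eigenfunctions.

The following criterion is well known; compare \cite{Sol}. The
countability argument in its proof goes back to Pisot.

\begin{lemma}\label{lem:pp}
  Suppose that\/ $\lambda^2=m\lambda+1$ with\/ $m\in\NN$, and let\/
  $z_n=\lambda^nz$ with\/ $z>0$. If\/
  $\sum_n\|U_{z_n}f-f\|^2<\infty$, the measure\/ $\rho_f$ is pure
  point.
\end{lemma}

\begin{proof}
  The sum equals $\int\sum_n|\ee^{2\pi\ii kz_n}-1|^2\dd\rho_f(k)$, so
  $\dist(kz_n,\ZZ)\to0$ for $\rho_f$-almost every $k$. For such a $k$,
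  let $j_n$ be an integer nearest to $kz_n$. The integers
  $j_{n+2}-mj_{n+1}-j_n$ tend to $0$, and hence vanish eventually.
  Only countably many integer sequences have this property, and
  $k=\lim_n j_n/z_n$. So, $\rho_f$ is concentrated on a countable set.
\end{proof}

For words with $|p|=|q|$, the \emph{pair} $\pair{p}{q}$ consists of
the two patches, placed on the same interval. We use the same notation
for two tilings. Pairs are concatenated and inflated entrywise,
\[
   \pair{p}{q}\pair{p'}{q'} \,=\, \pair{pp'}{qq'} , \qquad
   \sigma\pair{p}{q} \,=\, \pair{\sigma(p)}{\sigma(q)} ,
\]
and a pair of the form $\pair{p}{p}$ is called a \emph{match}.

\section{Example 1: The Fibonacci chain}\label{sec:Fibo}

Let us first recall the balanced pair argument in a case without bars.
Consider $\sigma\colon a\mapsto ab$, $b\mapsto a$, where
$|a|=\lambda=\tau$ is the golden ratio and $|b|=1$. With
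$\vL=\vL_a\cup\vL_b$, its pair correlation measures are
\[
   \nu_{\alpha\beta} \,=\, \sum_{x\in\vL-\vL}
   \frac{\dens\bigl(\vL_\alpha\cap(\vL_\beta-x)\bigr)}{\dens(\vL)}
   \,\delta_x .
\]
They are linear combinations of positive definite measures by
polarisation, so they have Fourier transforms, which are analysed by
renormalisation in \cite[Sec.~3]{BG}.

\begin{theorem}
  The Fibonacci inflation has pure point dynamical spectrum, and each
  of the measures\/ $\widehat{\nu_{\alpha\beta}}$ is pure point.
\end{theorem}

\begin{proof}
  A tiling $\omega\in\Omega$ splits into words $a$ and $ab$, each of
  which is followed by $a$. Hence, $\pair{\omega}{\omega-\tau}$ is a
  concatenation of pairs $\pair{a}{a}$ and $\pair{ab}{ba}$. Since
  \[
     \sigma\pair{ab}{ba} \,=\, \pair{a}{a}\pair{ba}{ab},
  \]
  the $n$th inflation of either pair, for $n\ge1$, consists of at most
  $n$ matches and at most one further pair, of length $\tau^2$. For a
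  local function $f$, the values at $\sigma^n(\omega)-t$ and
  $\sigma^n(\omega)-\tau^{n+1}-t$ thus agree for all $t$ outside a set
  of density $O(n\tau^{-n})$. By Eq.~\eqref{eq:erg}, this gives
  $\|U_{\tau^{n+1}}f-f\|^2=O(n\tau^{-n})$. The first claim follows
  from Lemma~\ref{lem:pp} and the density of the local functions.

  The second claim follows by Dworkin's argument \cite{Dw}. For
  $\varphi\in C_{\mathsf c}(\RR)$, put
  $\widetilde\varphi(x)=\overline{\varphi(-x)}$ and
  $f_\alpha(\omega)=\sum_{x\in\vL_\alpha(\omega)}\varphi(-x)$. Then,
  Eq.~\eqref{eq:erg} yields
  \[
     \langle f_\alpha,U_tf_\beta\rangle \,=\,
     \dens(\vL)\,(\widetilde\varphi*\varphi*\nu_{\alpha\beta})(t).
  \]
  So, $|\widehat\varphi|^2\,\widehat{\nu_{\alpha\beta}}$ is a linear
  combination of spectral measures, and thus pure point. As
  $\widehat\varphi$ can be chosen without zeros on any given bounded
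  interval, $\widehat{\nu_{\alpha\beta}}$ is pure point as well.
\end{proof}

\section{Example 2: The twisted silver mean chain}\label{sec:tsm}

From now on, let $\lambda=1+\sqrt2$, so that $\lambda^2=2\lambda+1$.
The \emph{twisted silver mean} inflation is the primitive rule
\[
   \sigma\colon\quad a\mapsto ab\bar a,\quad b\mapsto\bar a,\quad
   \bar a\mapsto\bar a\bar ba,\quad \bar b\mapsto a,
\]
with $|a|=|\bar a|=\lambda$ and $|b|=|\bar b|=1$. The \emph{bar swap}
$p\mapsto\bar p$ exchanges $a$ with $\bar a$ and $b$ with $\bar b$
throughout a word or a tiling. It commutes with $\sigma$ and with
translations, so it preserves $\Omega$ and, by uniqueness, $\mu$.
Consequently, $L^2(\Omega,\mu)$ is the orthogonal sum of the invariant
subspaces
\[
   \cH_\pm \,=\, \bigl\{ f\in L^2(\Omega,\mu) :
   f(\bar\omega)=\pm f(\omega)\text{ a.e.} \bigr\},
\]
called the \emph{even} and the \emph{odd sector}. Both are non-zero:
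$\cH_+$ contains the constants, and $\cH_-$ contains the sign that
records whether the tile at the origin is barred. Taking even and odd
parts shows that the local functions in $\cH_\pm$ are dense in
$\cH_\pm$.

\subsection{Matches and anti-matches}

Set
\[
   u=ab,\qquad v=b\bar a,\qquad z=|u|=|v|=\lambda+1,\qquad
   z_n=\lambda^nz .
\]
We call $\pair{p}{\bar p}$ an \emph{anti-match}. A \emph{defect} is a
pair with one entry in $\{u,\bar u\}$ and the other in $\{v,\bar v\}$.
Matches, anti-matches and defects are called \emph{pieces}, and are
given the \emph{signs} $1$, $-1$ and $0$, respectively.

The rule gives $\sigma(a)=u\bar a=av$, $\sigma(u)=av\bar a$ and
$\sigma(v)=\bar a\bar ua$. From these relations and their barred
versions, one reads off the two identities on which our proof rests,
\begin{align}
   \sigma\pair{u}{v} &\,=\,
   \pair{a}{\bar a}\pair{v}{\bar u}\pair{\bar a}{a},
   \label{eq:first}\\
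   \sigma\pair{v\bar a}{\bar a\bar u} &\,=\,
   \pair{\bar a}{\bar a}\pair{\bar u}{\bar v}\pair{a}{\bar a}
   \pair{\bar u}{\bar v}\pair{a}{a}.
   \label{eq:second}
\end{align}

\begin{lemma}\label{lem:pieces}
  Fix\/ $\omega\in\Omega$ and put\/ $\omega_n=\sigma^{n+1}(\omega)$.
  For each\/ $n\ge1$, the pair\/ $\pair{\omega_n}{\omega_n-z_n}$ can
  be cut into pieces of bounded length, with on average at most\/
  $\varepsilon_n=(4n+2)\lambda^{-n}$ pieces per unit length. The
  average\/ $c_n$ of their signs, weighted by length, exists and
  converges to a number\/ $c$ with\/ $-1<c<0$ as\/ $n\to\infty$.
\end{lemma}

\begin{proof}
  Short tiles only occur in the middle of $ab\bar a$ or
  $\bar a\bar ba$. So, $\omega$ splits into words that are, up to a
  bar swap, of three kinds: $a$ followed by $a$, $a$ followed by
  $\bar a$, and $ab$ followed by $\bar a$. The image of such a word in
  $\omega_0$, together with the next two tiles, reads
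  \[
     av\cdot u=u\cdot\bar au,\qquad
     av\cdot\bar u=u\cdot\bar a\bar u,\qquad
     av\bar a\cdot\bar u=u\cdot\bar a\bar a\bar u,
  \]
  respectively. As $|u|=z$, this shows that
  $\pair{\omega_0}{\omega_0-z}$ is a concatenation of the three
  \emph{blocks}
  \begin{equation}\label{eq:blocks}
     \pair{a}{\bar a}\pair{v}{u},\qquad
     \pair{a}{\bar a}\pair{v}{\bar u},\qquad
     \pair{a}{\bar a}\pair{v\bar a}{\bar a\bar u}
  \end{equation}
  and of their versions with both entries barred. Each kind of block
  has a density, because the words of $\omega$ do. Applying $\sigma^n$
  to this concatenation gives $\pair{\omega_n}{\omega_n-z_n}$.

  Under $\sigma$, a match or an anti-match remains a single piece,
  while any defect turns into two such pieces and one defect, by
  Eq.~\eqref{eq:first}. Together with Eq.~\eqref{eq:second}, this cuts
  the $n$th inflation of a block into at most $4n+2$ pieces. Since its
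  length exceeds $\lambda^n$, the first claim follows.

  For a pair $\pair{p}{q}$, take the total length of the tiles that
  $\sigma^n(p)$ shares with $\sigma^n(q)$, in type and position, and
  subtract that of the tiles it shares with $\sigma^n(\bar q)$. Call
  the result $\lambda^n\ov{p}{q}_n$. No tile of a defect is counted,
  so this is the sum of sign times length over the pieces of
  $\sigma^n\pair{p}{q}$. The bracket is symmetric and additive under
  concatenation, it changes sign when one entry is barred, and it
  satisfies $\ov{p}{p}_n=|p|$ and
  $\lambda\ov{p}{q}_{n+1}=\ov{\sigma(p)}{\sigma(q)}_n$. For
  $J_n=\ov{u}{v}_n$ and $K_n=\ov{v\bar a}{\bar a\bar u}_n$,
  Eqs.~\eqref{eq:first} and \eqref{eq:second} thus become
  \[
     \lambda J_{n+1}=-2\lambda-J_n
     \quad\text{and}\quad
     \lambda K_{n+1}=\lambda+2J_n .
  \]
  The first recursion is a contraction, whence $J_n\to-\sqrt2$ and
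  then $K_n\to2\sqrt2-3$. The blocks in \eqref{eq:blocks} have the
  brackets $-\lambda+J_n$, $-\lambda-J_n$ and $-\lambda+K_n$. Divided
  by the block lengths, these converge to
  \begin{equation}\label{eq:three}
     -\,\frac{1+2\sqrt2}{2\lambda+1},\qquad
     -\,\frac{1}{2\lambda+1},\qquad
     -\,\frac{4-\sqrt2}{3\lambda+1},
  \end{equation}
  all of which lie in $(-1,0)$. Now, $c_n$ is the convex combination
  of the three quotients whose weights are the proportions of the line
  covered by the three kinds of blocks. As these weights do not depend
  on $n$, the second claim follows.
\end{proof}

\subsection{Spectral consequences}

On average, the pieces become very long as $n$ grows. A local function
therefore hardly notices the cuts, and only sees the signs.

\begin{prop}\label{prop:limit}
  For every local\/ $f\in\cH_+$, one has\/
  $\|U_{z_n}f-f\|^2=O(\varepsilon_n)$. For every\/ $f\in\cH_-$, one
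  has
  \begin{equation}\label{eq:limit}
     \lim_{n\to\infty}\langle f,U_{z_n}f\rangle \,=\, c\,\|f\|^2 .
  \end{equation}
\end{prop}

\begin{proof}
  Let $f\in\cH_\pm$ be local with radius $R$, and put
  $F_n(t)=f(\omega_n-t)$. Consider a piece from
  Lemma~\ref{lem:pieces} that occupies the interval $I$, and a point
  $t\in I$ at distance more than $R$ from both ends. By locality,
  $F_n(t+z_n)$ equals $F_n(t)$ for a match, and $\pm F_n(t)$ for an
  anti-match. The points of $I$ to which this does not apply have
  measure at most $2R+z$, because a defect has length $z$.

  If $f$ is even, each piece thus contributes at most
  $4\|f\|_\infty^2(2R+z)$ to the integral of $|F_n(t+z_n)-F_n(t)|^2$.
  By Eq.~\eqref{eq:erg}, the average of this function is
  $\|U_{z_n}f-f\|^2$, which proves the first claim.

  Let $f$ be odd, and let $s$ be the sign of the piece. Then,
  $\overline{F_n(t)}\,F_n(t+z_n)=s\,|F_n(t)|^2$ holds on $I$ outside a
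  set of measure at most $2R+z$. Given $\delta>0$, Eq.~\eqref{eq:erg}
  for $g=|f|^2$ now yields
  \[
     \Bigl|\int_I\overline{F_n(t)}\,F_n(t+z_n)\dd t
     \,-\, s\,|I|\,\|f\|^2\Bigr| \,\le\, \delta\,|I|+C',
  \]
  where $C'$ depends on $f$ and $\delta$, but not on $n$ or $I$. Sum
  over the pieces in $[0,L]$, divide by $L$, and let $L\to\infty$.
  By Eq.~\eqref{eq:erg} for $g=\overline{f}\,U_{z_n}f$, the result is
  \[
     \bigl|\langle f,U_{z_n}f\rangle-c_n\|f\|^2\bigr|
     \,\le\, \delta+C'\varepsilon_n .
  \]
  Letting $n\to\infty$ and then $\delta\to0$ proves
  Eq.~\eqref{eq:limit} for local $f$. Since the $U_{z_n}$ are unitary,
  it extends to all of $\cH_-$ by density.
\end{proof}

\begin{theorem}[Baake--G\"ahler]\label{thm:main}
  The translation action on the twisted silver mean hull has pure
  point spectrum on the even sector\/ $\cH_+$, and purely singular
  continuous spectrum on the odd sector\/ $\cH_-$. In particular, its
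  spectrum is singular, with both components present.
\end{theorem}

\begin{proof}
  Since $\sum_n\varepsilon_n<\infty$, Proposition~\ref{prop:limit} and
  Lemma~\ref{lem:pp} show that $\rho_f$ is pure point for all local
  $f\in\cH_+$, and hence for all $f\in\cH_+$ by density.

  Let $f\in\cH_-$ with $\|f\|=1$. If $f$ were an eigenfunction, we
  would have $|\langle f,U_{z_n}f\rangle|=1$ for all $n$. If $\rho_f$
  were absolutely continuous, the Riemann--Lebesgue lemma would give
  $\langle f,U_{z_n}f\rangle\to0$. Both contradict
  Eq.~\eqref{eq:limit}, because $0<|c|<1$. So, $\cH_-$ coincides with
  its singular continuous part.
\end{proof}

The proof is now complete. We add a consistency check and one further
consequence of the weak limit.

\begin{remark}
  The value of $c$ was not needed, but is easy to find. Let $d_1$,
  $d_2$ and $d_3$ be the densities of $aa$, $a\bar a$ and $ab$, each
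  counted together with its barred version. Up to a bar swap, an
  inflated tiling contains $a\bar a$ exactly at the junction of each
  $\sigma(aa)$, and $ab$ exactly at the start of each $\sigma(a)$.
  Hence, $\lambda d_2=d_1$ and $\lambda d_3=d_1+d_2+d_3$, which gives
  $d_1:d_2:d_3=1:\lambda^{-1}:1$. With \eqref{eq:three}, we obtain
  \[
     c \,=\, -\,\frac{(1+2\sqrt2\,)+\lambda^{-1}+(4-\sqrt2\,)}
     {(1+\lambda^{-1})(2\lambda+1)+3\lambda+1} \,=\, 1-\sqrt2 .
  \]
  This agrees with the limit found in \cite[Sec.~5.3]{BG} for the
  Dirac comb with weights $\pm1$.
\end{remark}

\begin{remark}
  For $0\ne f\in\cH_-$, the convolution powers of $\rho=\rho_f$ are
  mutually singular, by a standard argument due to Katok and Stepin;
  compare \cite{Ste}. Indeed, polarising Eq.~\eqref{eq:limit} on the
  cyclic subspace of $f$ shows that the functions
  $k\mapsto\ee^{2\pi\ii kz_n}$ tend weakly to the constant $c$ in
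  $L^2(\rho)$. Their $m$-fold tensor powers then tend weakly to $c^m$
  in $L^2(\rho^{\otimes m})$, so the functions themselves tend weakly
  to $c^m$ in $L^2(\rho^{*m})$. A positive measure $\eta$ that is
  dominated by both $\rho^{*m}$ and $\rho^{*\ell}$ thus satisfies
  $c^m\eta(\RR)=c^\ell\eta(\RR)$, and must vanish when $m\ne\ell$.
\end{remark}

\end{document}
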